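\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\smax}{\sigma_{\max}}
\begin{document}

\title{\textbf{Overall Acceleration of the Cyclic Projection Method by Extrapolation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $U$ be the composition of the metric projections onto $m$ closed convex subsets of a Hilbert space. Extrapolated cyclic methods move from $x$ along the line through $x$ and $Ux$. They were introduced as local acceleration techniques, and it was left open whether they accelerate the process as a whole. We prove that, with suitable parameters, they do so for arbitrary convex sets. Predetermined step sizes give $\Vert x^{n}-Ux^{n}\Vert=O(n^{-1-\delta/m})$, where $\delta>0$ is an absolute constant, whereas the classical method cannot guarantee more than the order $1/n$. The order $1/m$ of the gain is optimal: no step sizes, however they are chosen, guarantee an exponent above $1+2/m$, even for subspaces. We also give relaxation parameters in $(0,2)$ for which the cyclic Dos Santos method, which is Fej\'er monotone, attains the exponent $1+\delta/m^{2}$.
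\end{abstract}

\section{Introduction\label{sec:intro}}

This work is motivated by the local acceleration technique that Cegielski and Censor \cite{CC12} developed for sequential projection methods. Let $U=P_{m}\cdots P_{1}$ be the composition of the metric projections onto closed convex sets $C_{1},\ldots,C_{m}$. The classical iteration $x^{k+1}=Ux^{k}$ is replaced by
\begin{equation}
x^{k+1}=x^{k}+\gamma_{k}(Ux^{k}-x^{k}). \label{e-method}
\end{equation}
In \cite{CC12} one takes $\gamma_{k}=\lambda_{k}\smax(x^{k})$, where $\lambda_{k}\in(0,2)$ and $\smax$ is a computable step size which carries the Dos Santos (DS) principle \cite{DSa87} over to compositions of cutters. For subspaces the idea goes back to Gearhart and Koshy \cite{GK89}; see also \cite{BDHP03}. The technique is called \textit{local} because, as \cite{CC12} points out, no gain is known for the process as a whole. Can extrapolation improve the worst-case rate of the cyclic method for general convex sets? Can this be done with DS steps, which never increase the distance to a solution? How does the possible gain depend on the number of sets?

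We measure progress by the \textit{residual} $\Vert x^{n}-Ux^{n}\Vert$, relative to the initial distance from $\Fix U$. Two lines at the angle $n^{-1/2}$ show that the classical method cannot guarantee a residual of smaller order than $1/n$. For general nonexpansive operators, even methods with memory cannot do so \cite{PR22}. With $\delta:=10^{-8}$, our answers are as follows.

\begin{itemize}
\item[(i)] There are step sizes, depending only on $m$ and $n$, for which (\ref{e-method}) has a residual of order $m\,n^{-1-\delta/m}$ for all closed convex sets with $\Fix U\neq\emptyset$ (Theorem \ref{t-main}).

\item[(ii)] There are explicit $\lambda_{k}\in(0,2)$ for which the DS method converges weakly and reaches a residual of order $m\,n^{-1-\delta/m^{2}}$ within $n$ iterations, for every $n$ (Theorem \ref{t-DS}).

\item[(iii)] For $m\geq3$ and $p>1+2/m$ there is a single problem with $m$ subspaces on which every real sequence $\{\gamma_{k}\}$ leaves a residual of order at least $n^{-p}$ (Theorem \ref{t-lower}).
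\end{itemize}

Thus the best exponent attainable by extrapolation is $1+\Theta(1/m)$. The value of $\delta$ is far too small to be of computational use, and the theorems should be read as a determination of what extrapolation can achieve in principle.

The closest earlier results concern linear operators or gradient steps. Acceleration by varying step sizes for linear systems is due to Young \cite{You53}, and polynomial accelerations of alternating projections are still being developed \cite{HCE26,ZC26}. Altschuler and Parrilo \cite{AP25} found that occasional long steps give gradient descent the rate $n^{-\log_{2}(1+\sqrt{2})}$ for smooth convex functions. This exponent is optimal for predetermined nonnegative steps \cite{YL26}. These results apply to simultaneous projections and, through the projected gradient method \cite{BA25}, to two sets, because a proximity function is then being minimized. From this literature we take the idea of joining two schedules recursively by a long step \cite{AP25,GSW24,ZJ24}. Its proofs, however, rest on an objective function. A composition of projections is in general not a gradient step, and for $m\geq3$ its cycles minimize no universal functional \cite{BCC12}. We know of no earlier overall acceleration of (\ref{e-method}) for general convex sets. Our argument uses no objective function. It shows that $n$ extrapolated steps can follow about $n^{1+\delta/m}$ classical ones.

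Section \ref{sec:prelim} collects the properties of $U$ that we need. Section \ref{sec:main} contains the construction of the step sizes and the three theorems. Section \ref{sec:appl} applies them to linearly regular problems, to inconsistent problems and to proximal mappings.

\section{Preliminaries\label{sec:prelim}}

Let $\Hs$ be a real Hilbert space, let $m\geq2$, and let $C_{1},\ldots,C_{m}\subseteq\Hs$ be nonempty, closed and convex, with metric projections $P_{1},\ldots,P_{m}$. The intersection $C:=\bigcap_{i}C_{i}$ may be empty unless we say otherwise. Put
\[
S_{0}:=I,\quad S_{i}:=P_{i}\cdots P_{1},\quad U:=S_{m},\quad G:=I-U,\quad N_{i}:=S_{i-1}-S_{i},
\]
and $Nx:=(N_{1}x,\ldots,N_{m}x)\in\Hs^{m}$, where $\Hs^{m}$ has the product Hilbert norm. For $p,q\in\Hs^{m}$ we have
\begin{equation}
\sum_{i,j=1}^{m}|\langle p_{i},q_{j}\rangle|\leq m\Vert p\Vert\Vert q\Vert. \label{e-bil}
\end{equation}
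Since $Gx=\sum_{i}N_{i}x$, it follows that $\Vert Gx\Vert^{2}\leq m\Vert Nx\Vert^{2}$. Each $P_{i}$ is a cutter with $\Fix P_{i}=C_{i}$, that is, $\langle u-P_{i}u,c-P_{i}u\rangle\leq0$ for $u\in\Hs$ and $c\in C_{i}$. Therefore
\begin{equation}
\Gamma(x,y):=\sum_{i=1}^{m}\langle N_{i}x,S_{i}x-S_{i}y\rangle\geq0\quad\text{for all }x,y\in\Hs. \label{e-Gamma}
\end{equation}

\begin{lemma}
\label{l-basic}For all $x,y\in\Hs$,
\begin{align}
\Vert x-y\Vert^{2}-\Vert Ux-Uy\Vert^{2} & =\Vert Nx-Ny\Vert^{2}+2\Gamma(x,y)+2\Gamma(y,x),\label{e-two}\\
\Vert GUx\Vert^{2}-\Vert Gy\Vert^{2} & \leq2\Gamma(y,x)-2\Gamma(y,Ux)\nonumber\\
& \qquad+2m\Vert NUx-Ny\Vert\,\Vert Nx-NUx\Vert,\label{e-three}\\
\Vert x-Uy\Vert^{2} & \leq\Vert x-y\Vert^{2}+m^{2}\Vert Nx\Vert^{2}. \label{e-rest}
\end{align}
\end{lemma}

\begin{proof}
To get (\ref{e-two}), take squared norms in
\[
S_{i-1}x-S_{i-1}y=(S_{i}x-S_{i}y)+(N_{i}x-N_{i}y)
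\]
and sum over $i$.

Let $u:=Ux$. By the definition of $\Gamma$,
\begin{equation}
\sum_{i=1}^{m}\langle N_{i}u-N_{i}y,S_{i}x-S_{i}u\rangle=\Gamma(y,x)-\Gamma(y,u)-\Gamma(u,x). \label{e-id3}
\end{equation}
Since $S_{i}=U+\sum_{j>i}N_{j}$, we have $S_{i}x-S_{i}u=Gu+\sum_{j>i}(N_{j}x-N_{j}u)$. By (\ref{e-bil}), the left-hand side of (\ref{e-id3}) is therefore at least
\[
\langle Gu-Gy,Gu\rangle-m\Vert Nu-Ny\Vert\Vert Nx-Nu\Vert.
\]
Now $2\langle Gu-Gy,Gu\rangle\geq\Vert Gu\Vert^{2}-\Vert Gy\Vert^{2}$ and $\Gamma(u,x)\geq0$ give (\ref{e-three}).

Finally, insert $S_{i}=I-\sum_{j\leq i}N_{j}$ in $\Gamma(y,x)\geq0$ and use (\ref{e-bil}) together with $2\sum_{j\leq i}\langle N_{i}y,N_{j}y\rangle=\Vert Ny\Vert^{2}+\Vert Gy\Vert^{2}$. We obtain
\[
2\langle Gy,x-y\rangle+\Vert Gy\Vert^{2}\leq2m\Vert Ny\Vert\Vert Nx\Vert-\Vert Ny\Vert^{2}\leq m^{2}\Vert Nx\Vert^{2},
\]
which is (\ref{e-rest}).
\end{proof}

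By (\ref{e-two}), $U$ is nonexpansive. Taking $y=Ux$ there, we get
\begin{equation}
\Vert Nx-NUx\Vert^{2}\leq\Vert Gx\Vert^{2}-\Vert GUx\Vert^{2}, \label{e-mono}
\end{equation}
so the residual does not increase along classical orbits. Taking $y=z\in C$, we get
\begin{equation}
2\langle Gx,x-z\rangle\geq\Vert Gx\Vert^{2}+\Vert Nx\Vert^{2}. \label{e-cut}
\end{equation}
In particular, $\Fix U=C$ if $C\neq\emptyset$.

\begin{definition}
\rm The \textit{DS step size} of \cite{CC12} is
\[
\smax(x):=\frac{\Vert Gx\Vert^{2}+\Vert Nx\Vert^{2}}{2\Vert Gx\Vert^{2}}\quad\text{if }Gx\neq0,
\]
and $\smax(x):=1$ otherwise. Note that $\smax(x)>1/2$.
\end{definition}

Throughout the paper we put
\[
K:=52m.
\]
The next estimate is modeled on Br\'ezis's regularity estimate for gradient flows \cite[Chapter III]{Bre73}. For subspaces and $y=0$, decay of order $1/n$ is the Ritt property studied by Badea and Seifert \cite{BS16}. For our purposes it is essential that $y$ is arbitrary and that the coefficient of $\Vert Gy\Vert$ is one.

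\begin{lemma}
\label{l-smooth}For all $x,y\in\Hs$ and $n\geq1$,
\[
\Vert GU^{n}x\Vert\leq\Vert Gy\Vert+\frac{K}{n}\Vert x-y\Vert.
\]
\end{lemma}

\begin{proof}
Let $x_{t}:=U^{t}x$, $y_{t}:=U^{t}y$, $r:=\Vert Gy\Vert$, $D:=\Vert x-y\Vert$, and
\[
\phi_{t}:=\Vert Gx_{t}\Vert^{2}-r^{2},\qquad\Delta_{t}:=\Vert x_{t}-y_{t}\Vert^{2}-\Vert x_{t+1}-y_{t+1}\Vert^{2}.
\]
Then $\{\phi_{t}\}$ is nonincreasing, $\Vert Gy_{t}\Vert\leq r$, $\Delta_{t}\geq0$ and $\sum_{t}\Delta_{t}\leq D^{2}$.

Fix integers $t\geq0$ and $\tau\geq1$, and put
\[
d:=\Vert Nx_{t}-Ny_{t}\Vert,\qquad v:=\sum_{s=t}^{t+\tau-1}\Vert Nx_{s}-Nx_{s+1}\Vert.
\]
By (\ref{e-two}), $d^{2}+2\Gamma(y_{t},x_{t})\leq\Delta_{t}$. By (\ref{e-mono}) and the Cauchy--Schwarz inequality, $v^{2}\leq\tau(\phi_{t}-\phi_{t+\tau})$. Apply (\ref{e-three}) to the pairs $(x_{s},y_{t})$ for $t\leq s<t+\tau$ and add. The terms with $\Gamma$ telescope and $\Vert Nx_{s+1}-Ny_{t}\Vert\leq d+v$, so
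\begin{align*}
\tau\phi_{t+\tau} & \leq2\Gamma(y_{t},x_{t})+2m(d+v)v\leq2\Gamma(y_{t},x_{t})+md^{2}+3mv^{2}\\
& \leq m\Delta_{t}+3m\tau(\phi_{t}-\phi_{t+\tau}).
\end{align*}
Hence
\begin{equation}
\phi_{t+\tau}\leq\frac{3m}{3m+1}\phi_{t}+\frac{\Delta_{t}}{3\tau}. \label{e-window}
\end{equation}

We now use induction on $n$, writing $u:=KD/n$. If $n<26m$, then $\Vert Gx_{n}\Vert\leq\Vert Gx\Vert\leq r+2D\leq r+u$. Let $n\geq26m$, and put $n_{1}:=\lceil n/2\rceil$ and $\tau:=\lfloor n/(26m)\rfloor\geq n/K$. Among the $\tau$ integers $t_{0}\in[n_{1},n_{1}+\tau)$ there is one with $\sum_{j\geq0}\Delta_{t_{0}+j\tau}\leq D^{2}/\tau$. For this integer, $t_{0}+12m\tau\leq n_{1}-1+13m\tau\leq n$. The induction hypothesis gives $\phi_{t_{0}}\leq\phi_{n_{1}}\leq(r+2u)^{2}-r^{2}$. Apply (\ref{e-window}) $12m$ times, starting at $t_{0}$. Since $(1+1/(3m))^{12m}\geq16$, we obtain
\[
\phi_{n}\leq\frac{4ru+4u^{2}}{16}+\frac{D^{2}}{3\tau^{2}}\leq\frac{ru}{4}+\frac{u^{2}}{4}+\frac{u^{2}}{3}\leq2ru+u^{2}.
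\]
Thus $\Vert Gx_{n}\Vert\leq r+u$.
\end{proof}

\section{Main results\label{sec:main}}

We treat two kinds of extrapolation at the same time. They differ in the analysis only through a constant $\Lambda$.

\begin{definition}
\rm Let $\gamma\geq1$ be an integer. In the \textit{free case} we put
\[
A_{\gamma}x:=x-\gamma Gx,\qquad\Lambda:=2.
\]
In the \textit{capped case} we put
\[
A_{\gamma}x:=x-\min\{\gamma,\max\{1,\smax(x)\}\}\,Gx,\qquad\Lambda:=2m.
\]
In both cases $A_{1}=U$ and $\Vert A_{\gamma}x-x\Vert\leq\gamma\Vert Gx\Vert$. We also put $A_{0}:=I$.
\end{definition}

One application of $A_{\gamma}$ imitates $\gamma$ applications of $U$, and the error is added to the \emph{squared} distance. The first half of the following proof resembles the comparison of difference schemes in nonlinear semigroup theory \cite{Kob75}. The second half shows that, when the cap is active, the part of the step which is omitted causes an error of the same order.

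\begin{lemma}
\label{l-step}In both cases, for all $x,y\in\Hs$ and $\gamma\geq1$,
\begin{equation}
\Vert A_{\gamma}x-U^{\gamma}y\Vert^{2}\leq\Vert x-y\Vert^{2}+\Lambda^{2}\gamma^{2}\left(\Vert Gx\Vert^{2}+\Vert Gy\Vert^{2}\right). \label{e-step}
\end{equation}
\end{lemma}

\begin{proof}
Let $g:=Gx$ and $y_{s}:=U^{s}y$. Expanding the squares gives
\begin{align*}
& \Vert x-(s+1)g-y_{s+1}\Vert^{2}-\Vert x-sg-y_{s}\Vert^{2}\\
& \quad=\Vert Ux-Uy_{s}\Vert^{2}-\Vert x-y_{s}\Vert^{2}+2s\langle g-Gy_{s},g\rangle\leq2s\Vert g\Vert(\Vert g\Vert+\Vert Gy\Vert).
\end{align*}
Summing over $0\leq s<\gamma$, we get
\[
\Vert x-\gamma g-U^{\gamma}y\Vert^{2}\leq\Vert x-y\Vert^{2}+2\gamma^{2}(\Vert g\Vert^{2}+\Vert Gy\Vert^{2}).
\]
This proves (\ref{e-step}) whenever $A_{\gamma}x=x-\gamma g$.

Otherwise we are in the capped case, $g\neq0$ and $\smax(x)<\gamma$. Hence $\Vert Nx\Vert^{2}\leq2\gamma\Vert g\Vert^{2}$, and $\gamma$ applications of (\ref{e-rest}) give
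\[
\Vert x-U^{\gamma}y\Vert^{2}\leq\Vert x-y\Vert^{2}+2m^{2}\gamma^{2}\Vert g\Vert^{2}.
\]
The point $A_{\gamma}x$ lies on the segment between $x$ and $x-\gamma g$, so (\ref{e-step}) follows from the convexity of $\Vert\cdot\Vert^{2}$.
\end{proof}

\begin{definition}
\rm A \textit{schedule} is a finite sequence $\mathbf{s}=(\gamma_{0},\ldots,\gamma_{n-1})$ of positive integers. Its \textit{cost} is $\#\mathbf{s}:=n$, its \textit{length} is $T:=\sum_{k}\gamma_{k}$, and its operator is $V:=A_{\gamma_{n-1}}\cdots A_{\gamma_{0}}$. Write
\[
\rho_{T}(z):=\frac{T}{K}\Vert Gz\Vert.
\]
We say that $\mathbf{s}$ has the \textit{bounds} $(\alpha,\beta,b)$, where $\alpha,\beta,b\geq0$, if for all $x,y,z\in\Hs$
\begin{align}
\Vert Vx-U^{T}y\Vert^{2} & \leq\Vert x-y\Vert^{2}+e(x)^{2}+e(y)^{2},\label{e-E}\\
\rho_{T}(Vx) & \leq4\Vert x-z\Vert+b\rho_{T}(z), \label{e-R}
\end{align}
where $e(x):=\inf_{w\in\Hs}\{\alpha\Vert x-w\Vert+\beta\rho_{T}(w)\}$.
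\end{definition}

Bounds remain valid when they are increased. By Lemma \ref{l-smooth}, the classical schedule $(1,\ldots,1)$ has the bounds $(0,0,1)$. Our aim is to keep the bounds under control while making the cost much smaller than the length. We write $(\mathbf{s}_{1},\mu,\mathbf{s}_{2})$ for the schedule consisting of $\mathbf{s}_{1}$, the single entry $\mu$, and $\mathbf{s}_{2}$. The middle entry is omitted if $\mu=0$.

\begin{lemma}
\label{l-join}Let $\mathbf{s}_{1}$ and $\mathbf{s}_{2}$ have the same length $t$ and bounds $(\alpha_{i},\beta_{i},b_{i})$ with $\alpha_{i}\leq1/12$ and $b_{i}\leq5/4$. Let $\mu$ be an integer with $0\leq\mu\leq t/10$, and let $\eta\in[0,1/200]$. If $\mu\geq2$, assume that $\eta\geq\Lambda K\mu/t$. Then $(\mathbf{s}_{1},\mu,\mathbf{s}_{2})$ has the bounds
\begin{equation}
\alpha=\alpha_{1}+4\beta_{2}+8\eta,\quad\beta=\tfrac{5}{6}\max\{\beta_{1},\beta_{2}+2\eta\},\quad b=b_{2}+6\beta_{1}+8\eta. \label{e-join}
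\end{equation}
\end{lemma}

\begin{proof}
Let $V_{i}$ and $e_{i}$ belong to $\mathbf{s}_{i}$. Then $V=V_{2}A_{\mu}V_{1}$ and $T=2t+\mu$, so $2t\leq T\leq2.1t$. Put
\[
M(x):=\inf_{z\in\Hs}\{4\Vert x-z\Vert+\tfrac{5}{4}\rho_{t}(z)\}.
\]
By (\ref{e-R}) and Lemma \ref{l-smooth}, both $\rho_{t}(V_{1}x)$ and $\rho_{t}(U^{t}x)$ are at most $M(x)$.

Let $x':=A_{\mu}V_{1}x$ and $y':=U^{t+\mu}y$. Use (\ref{e-E}) for $\mathbf{s}_{1}$, followed by Lemma \ref{l-step} if $\mu\geq2$ and by nonexpansiveness if $\mu\leq1$. This gives
\begin{equation}
\Vert x'-y'\Vert^{2}\leq\Vert x-y\Vert^{2}+e_{1}(x)^{2}+e_{1}(y)^{2}+\eta^{2}\left(M(x)^{2}+M(y)^{2}\right). \label{e-mid}
\end{equation}
Taking $w=y'$ in the definition of $e_{2}$, we get $e_{2}(y')\leq\beta_{2}M(y)$. In the same way $e_{2}(x')\leq\beta_{2}M(x)$ if $\mu\leq1$. If $\mu\geq2$, take $w=V_{1}x$. Then $\Vert x'-w\Vert\leq\mu\Vert Gw\Vert\leq\eta M(x)$, and so $e_{2}(x')\leq(\beta_{2}+\eta)M(x)$.

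Put $\tilde{\beta}:=\beta_{2}+2\eta$ and $E(x)^{2}:=e_{1}(x)^{2}+\tilde{\beta}^{2}M(x)^{2}$. Since $\eta^{2}+(\beta_{2}+\eta)^{2}\leq\tilde{\beta}^{2}$, inequality (\ref{e-E}) for $\mathbf{s}_{2}$ and (\ref{e-mid}) yield
\[
\Vert Vx-U^{T}y\Vert^{2}\leq\Vert x-y\Vert^{2}+E(x)^{2}+E(y)^{2}.
\]
Fix $z\in\Hs$, and write $D:=\Vert x-z\Vert$ and $\rho:=\rho_{t}(z)\leq\rho_{T}(z)/2$. By the triangle inequality in $\mathbb{R}^{2}$,
\begin{align*}
E(x) & \leq\left((\alpha_{1}D+\beta_{1}\rho)^{2}+\tilde{\beta}^{2}(4D+\tfrac{5}{4}\rho)^{2}\right)^{1/2}\\
& \leq(\alpha_{1}+4\tilde{\beta})D+\tfrac{\sqrt{41}}{8}\max\{\beta_{1},\tilde{\beta}\}\rho_{T}(z).
\end{align*}
As $\sqrt{41}/8<5/6$ and $z$ is arbitrary, (\ref{e-E}) holds with the stated $\alpha$ and $\beta$.

For (\ref{e-R}), take $y=x$, so that $y'=U^{t+\mu}x$. Lemma \ref{l-smooth} gives $\rho_{t}(y')\leq D+\rho$, and (\ref{e-mid}) gives $\Vert x'-y'\Vert\leq\sqrt{2}\,(e_{1}(x)+\eta M(x))$. By (\ref{e-R}) for $\mathbf{s}_{2}$ and $4\sqrt{2}<6$,
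\begin{align*}
\rho_{t}(Vx) & \leq4\Vert x'-y'\Vert+b_{2}\rho_{t}(y')\\
& \leq(b_{2}+6\alpha_{1}+24\eta)D+(b_{2}+6\beta_{1}+8\eta)\rho.
\end{align*}
Multiply by $T/t$. The coefficient of $D$ becomes at most $2.1\,(1.25+0.5+0.12)<4$, and (\ref{e-R}) follows.
\end{proof}

Formulas (\ref{e-join}) suggest how to proceed. The parameter $\beta$ contracts under joins. The parameter $\alpha$ is inherited from the first half and $b$ from the second, and both grow by multiples of $\beta$ and $\eta$. We therefore make $\beta$ decay geometrically towards both ends of a schedule, by using fewer long steps there. Put
\begin{equation}
\eta_{0}:=10^{-4},\qquad\theta:=\frac{\eta_{0}}{5\Lambda K},\qquad\varepsilon:=\frac{\theta}{6}. \label{e-const}
\end{equation}
Recall that $\delta=10^{-8}$. Then $\varepsilon\geq\delta/m$ in the free case and $\varepsilon\geq\delta/m^{2}$ in the capped case.

For integers $l\geq0$ and $T\geq1$ we define schedules $\mathbf{B}_{l}(T)$, $\mathbf{L}_{l}(T)$ and $\mathbf{R}_{l}(T)$ of length $T$ by recursion on $T$. If $T\leq2/\theta$, all of them consist of $T$ ones. If $T>2/\theta$, let
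\begin{align}
\mathbf{B}_{0}(T) & :=(\mathbf{L}_{0}(t),\mu,\mathbf{R}_{0}(t)), & t & =\lfloor(1-\theta)T/2\rfloor,\label{e-B0}\\
\mathbf{B}_{l}(T) & :=(\mathbf{B}_{l-1}(t),\mu,\mathbf{B}_{l-1}(t)), & t & =\lfloor T/2\rfloor,\quad l\geq1,\label{e-Bl}\\
\mathbf{L}_{l}(T) & :=(\mathbf{L}_{l+1}(t),\mu,\mathbf{B}_{l}(t)), & t & =\lfloor T/2\rfloor,\label{e-Ll}\\
\mathbf{R}_{l}(T) & :=(\mathbf{B}_{l}(t),\mu,\mathbf{R}_{l+1}(t)), & t & =\lfloor T/2\rfloor, \label{e-Rl}
\end{align}
where $\mu:=T-2t$ in each line. Only (\ref{e-B0}) inserts a long step; in the other lines $\mu\in\{0,1\}$. These schedules depend on $m$ and $\Lambda$, but not on the sets.

\begin{lemma}
\label{l-block}In both cases, $\mathbf{B}_{0}(T)$ has cost at most $3T^{1-\varepsilon}$, and its operator $V$ satisfies
\begin{equation}
\Vert GVx\Vert\leq\tfrac{5}{4}\Vert Gy\Vert+\frac{4K}{T}\Vert x-y\Vert\quad\text{for all }x,y\in\Hs. \label{e-block}
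\end{equation}
Moreover, $\Vert Vx-z\Vert\leq2\Vert x-z\Vert$ for all $z\in\Fix U$.
\end{lemma}

\begin{proof}
Let $q:=5/6$. We show by induction on $T$, for all $l$ simultaneously, that the schedules have the following bounds:
\[
\begin{array}{c|ccc}
& \alpha/\eta_{0} & \beta/\eta_{0} & (b-1)/\eta_{0}\\\hline
\mathbf{L}_{l}(T) & 240q^{l} & 10q^{l} & 788\\
\mathbf{B}_{l}(T) & 528-240q^{l} & 10q^{l} & 788-360q^{l}\\
\mathbf{R}_{l}(T) & 528 & 10q^{l} & 360q^{l}
\end{array}
\]
All these bounds satisfy $\alpha\leq1/12$ and $b\leq5/4$. They hold for $T\leq2/\theta$, because the schedules are then classical.

Let $T>2/\theta$. In (\ref{e-B0}) we have $\mu<\theta T+2<2\theta T$ and $t\geq0.4T$, so $\mu/t\leq5\theta$. Hence Lemma \ref{l-join} applies with $\eta=\eta_{0}$. In (\ref{e-Bl})--(\ref{e-Rl}) it applies with $\eta=0$. In the units of the table, (\ref{e-join}) gives
\[
\begin{array}{c|ccc}
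\mathbf{B}_{0} & 240+40+8 & q(10+2) & 360+60+8\\
\mathbf{B}_{l} & 528-200q^{l-1} & 10q^{l} & 788-300q^{l-1}\\
\mathbf{L}_{l} & 240q^{l+1}+40q^{l} & 10q^{l+1} & 788-360q^{l}+60q^{l+1}\\
\mathbf{R}_{l} & 528-240q^{l}+40q^{l+1} & 10q^{l+1} & 360q^{l+1}+60q^{l}
\end{array}
\]
No entry exceeds the corresponding claimed bound, which completes the induction. Now (\ref{e-block}) follows from (\ref{e-R}). If $z\in\Fix U$, then $e(z)=0$ and $e(x)\leq\Vert x-z\Vert$, so (\ref{e-E}) gives the last assertion of the lemma.

To estimate the cost, put $\xi:=2^{\varepsilon}$ and $\omega:=\xi/(2-\xi^{2})\geq1$. We claim that
\[
\#\mathbf{B}_{l}(T)+1\leq3\xi^{l}T^{1-\varepsilon},\qquad\max\{\#\mathbf{L}_{l}(T),\#\mathbf{R}_{l}(T)\}+1\leq3\omega\xi^{l}T^{1-\varepsilon}.
\]
For $T\leq2/\theta$ this holds because $T+1\leq2(2/\theta)^{\varepsilon}T^{1-\varepsilon}$ and $(2/\theta)^{\theta/6}\leq\exp(1/3)<3/2$. For larger $T$ we use induction and the inequality
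\[
\#(\mathbf{s}_{1},\mu,\mathbf{s}_{2})+1\leq(\#\mathbf{s}_{1}+1)+(\#\mathbf{s}_{2}+1).
\]
In (\ref{e-Bl})--(\ref{e-Rl}) we have $t^{1-\varepsilon}\leq(\xi/2)T^{1-\varepsilon}$. This proves the claim for (\ref{e-Bl}) at once, and for (\ref{e-Ll}) and (\ref{e-Rl}) because $(\xi/2)(\omega\xi+1)=\omega$. For (\ref{e-B0}) we need $\xi\omega(1-\theta)^{1-\varepsilon}\leq1$. Since $\xi^{2}\leq1+2\varepsilon$ and $\theta=6\varepsilon$, we indeed have
\[
\xi\omega\leq\frac{1+2\varepsilon}{1-2\varepsilon}\leq\exp(5\varepsilon)\leq\exp(\theta(1-\varepsilon))\leq(1-\theta)^{-(1-\varepsilon)}.
\]
The proof is complete.
\end{proof}

\begin{theorem}
\label{t-main}For every $m\geq2$ and $n\geq1$ there are positive integers $\gamma_{0},\ldots,\gamma_{n-1}$ with the following property. For any nonempty closed convex subsets $C_{1},\ldots,C_{m}$ of any real Hilbert space and any points $x^{0}$ and $y$, the iteration $\mathrm{(\ref{e-method})}$ satisfies
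\[
\Vert x^{n}-Ux^{n}\Vert\leq\tfrac{5}{4}\Vert y-Uy\Vert+\frac{1500\,m}{n^{1+\delta/m}}\Vert x^{0}-y\Vert.
\]
In particular, if $z\in\Fix U$, then
\begin{equation}
\Vert x^{n}-Ux^{n}\Vert\leq\frac{1500\,m}{n^{1+\delta/m}}\Vert x^{0}-z\Vert. \label{e-rate}
\end{equation}
In addition, $\Vert x^{n}-z\Vert\leq2\Vert x^{0}-z\Vert$ for such $z$.
\end{theorem}

\begin{proof}
For $n\leq2$, take $\gamma_{k}=1$ and use Lemma \ref{l-smooth}. For $n\geq3$, consider the free case and let $T:=\lfloor(n/3)^{1/(1-\varepsilon)}\rfloor$. Then
\[
T\geq\tfrac{1}{2}(n/3)^{1+\delta/m}\geq n^{1+\delta/m}/7,
\]
and $\mathbf{B}_{0}(T)$ has at most $n$ entries. Append ones until it has exactly $n$ entries. These classical steps increase neither the residual nor the distance to a fixed point. The assertions now follow from Lemma \ref{l-block}, since $28K\leq1500m$.
\end{proof}

The free steps need not be Fej\'er monotone. The capped steps are relaxed DS steps, and they lead to a single infinite process which does not depend on $n$. Below, $d(x,C)$ denotes the distance from $x$ to $C$.

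\begin{theorem}
\label{t-DS}Let $C\neq\emptyset$. Let $\{\gamma_{k}\}_{k=0}^{\infty}$ be the concatenation of the schedules $\mathbf{B}_{0}(1),\mathbf{B}_{0}(2),\mathbf{B}_{0}(4),\ldots$, constructed with $\Lambda=2m$. For an arbitrary $x^{0}\in\Hs$, define
\[
x^{k+1}=x^{k}+\lambda_{k}\smax(x^{k})(Ux^{k}-x^{k}),\qquad\lambda_{k}:=\frac{\min\{\gamma_{k},\max\{1,\smax(x^{k})\}\}}{\smax(x^{k})}.
\]
Then $\lambda_{k}\in(0,2)$, and
\begin{equation}
\Vert x^{k+1}-z\Vert^{2}\leq\Vert x^{k}-z\Vert^{2}-\Vert Nx^{k}\Vert^{2}\quad\text{for all }z\in C. \label{e-fejer}
\end{equation}
The sequence $\{x^{k}\}_{k=0}^{\infty}$ converges weakly to a point of $C$, and for every $n\geq1$
\[
\min_{k\leq n}\Vert x^{k}-Ux^{k}\Vert\leq\frac{3200\,m}{n^{1+\delta/m^{2}}}\,d(x^{0},C).
\]
\end{theorem}

\begin{proof}
Write $\sigma:=\smax(x^{k})$ and $s:=\lambda_{k}\sigma$. Then $1\leq s\leq\max\{1,\sigma\}$ and $\sigma>1/2$, so $\lambda_{k}\in(0,2)$ and $s(2\sigma-s)\geq2\sigma-1$. If $Gx^{k}=0$, then $x^{k}\in C$ and (\ref{e-fejer}) is trivial. Otherwise (\ref{e-cut}) gives
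\[
\Vert x^{k+1}-z\Vert^{2}\leq\Vert x^{k}-z\Vert^{2}-s(2\sigma-s)\Vert Gx^{k}\Vert^{2},
\]
and (\ref{e-fejer}) follows because $(2\sigma-1)\Vert Gx^{k}\Vert^{2}=\Vert Nx^{k}\Vert^{2}$.

Consequently $Gx^{k}\rightarrow0$. As $U$ is nonexpansive, $I-U$ is demiclosed at $0$ \cite[Lemma 2]{Opi67}, so every weak cluster point of the sequence belongs to $\Fix U=C$. A sequence which is Fej\'er monotone with respect to $C$ has at most one weak cluster point in $C$ \cite[Theorem 2.16(ii)]{BB96}. This proves weak convergence.

Let $n_{J}$ be the total cost of $\mathbf{B}_{0}(1),\ldots,\mathbf{B}_{0}(2^{J})$. Then $n_{0}=1$, and Lemma \ref{l-block} gives $n_{J}\leq7\cdot2^{J(1-\varepsilon)}$. Choose $J$ with $n_{J}\leq n<n_{J+1}$. Then $n\leq14\cdot2^{J(1-\varepsilon)}$, so $2^{J}\geq n^{1+\varepsilon}/15$. The iteration is $x^{k+1}=A_{\gamma_{k}}x^{k}$ in the capped case. Apply (\ref{e-block}) to the schedule $\mathbf{B}_{0}(2^{J})$ with $y=P_{C}x^{0}$. By (\ref{e-fejer}),
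\[
\Vert Gx^{n_{J}}\Vert\leq4K\,2^{-J}d(x^{0},C)\leq60K\,n^{-1-\varepsilon}d(x^{0},C),
\]
and $60K\leq3200m$.
\end{proof}

We now show that the gain in Theorem \ref{t-main} has the correct order in $m$. The proof averages the logarithm of the iteration polynomial over a ray of eigenvalues, a classical device from potential theory. The example does not depend on the step sizes. It therefore covers DS steps, line searches and random rules alike.

\begin{theorem}
\label{t-lower}Let $m\geq3$ and $p>1+2/m$. There are closed subspaces $C_{1},\ldots,C_{m}$ of a separable Hilbert space with $C=\{0\}$, a point $x^{0}$ and a constant $c>0$ such that, for every real sequence $\{\gamma_{k}\}_{k=0}^{\infty}$, the iteration $\mathrm{(\ref{e-method})}$ satisfies
\[
\Vert x^{n}-Ux^{n}\Vert\geq c\,n^{-p}\quad\text{for all }n\geq1.
\]
\end{theorem}

\begin{proof}
Choose $\varphi\in(0,\pi/2-\pi/m)$ and $a\in(0,1)$ with $2(\pi-\varphi)/\pi<1/a<p$. Let $\nu>0$ satisfy $(2+\nu)/a=2p$.

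Put $w:=\exp(2\pi\mathrm{i}/m)$, and let $\mathbf{e}_{1},\ldots,\mathbf{e}_{m}$ be the standard basis of $\mathbb{C}^{m}$. For positive $u_{0},u_{1},u_{2}$ with sum one, consider the unit vectors
\[
v_{j}:=(\sqrt{u_{0}},\sqrt{u_{1}}\,w^{j},\sqrt{u_{2}}\,\mathbf{e}_{j})\in\mathbb{C}^{m+2},\quad j=1,\ldots,m,
\]
and let $v_{0}:=v_{m}$. Regard $\mathbb{C}^{m+2}$ as a real Hilbert space. The projection onto $\mathbb{C}v_{j}$ maps $v_{j-1}$ to $\zeta v_{j}$, where $\zeta:=u_{0}+u_{1}\bar{w}$. Hence the composition of these $m$ projections multiplies the vectors of $\mathbb{C}v_{m}$ by $\zeta^{m}$.

The number $\zeta$ can be any interior point of the triangle with vertices $0$, $1$ and $\bar{w}$. Since $\arg(1-\bar{w})=\pi/2-\pi/m$, there is $r_{0}>0$ such that
\[
(1-re^{\mathrm{i}\varphi})^{1/m}=1-re^{\mathrm{i}\varphi}/m+O(r^{2})
\]
is such a point for all $r\in(0,r_{0})$. Let $v_{j}(r)$ be the corresponding vectors, which depend continuously on $r$. In $\Hs:=L^{2}((0,r_{0});\mathbb{C}^{m+2})$ define
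\[
C_{j}:=\{x\mid x(r)\in\mathbb{C}v_{j}(r)\text{ a.e.}\},\qquad x^{0}(r):=r^{(\nu-1)/2}v_{m}(r).
\]
Then $C=\{0\}$ and $x^{n}(r)=Q(r)x^{0}(r)$, where $Q(r):=\prod_{k<n}(1-\gamma_{k}re^{\mathrm{i}\varphi})$. Therefore
\begin{equation}
\Vert Gx^{n}\Vert^{2}=\int_{0}^{r_{0}}|Q(r)|^{2}r^{1+\nu}\,dr. \label{e-res}
\end{equation}

Let $\ell(s):=\log|1-se^{\mathrm{i}\varphi}|$, which is negative exactly for $0<s<2\cos\varphi$. Take real parts in the formula
\[
\int_{0}^{\infty}\log(1+sz)s^{-1-a}\,ds=\frac{\pi z^{a}}{a\sin\pi a},\qquad|\arg z|<\pi,
\]
with $z=e^{\mathrm{i}(\varphi-\pi)}$. This gives
\[
I_{0}:=\int_{0}^{\infty}\ell(s)s^{-1-a}\,ds=\frac{\pi\cos(a(\pi-\varphi))}{a\sin\pi a}>0.
\]
Below, $c_{1},c_{2},\ldots$ are positive constants depending only on $\varphi,a,\nu$ and $r_{0}$. We claim that
\begin{equation}
\int_{h}^{r_{0}}\ell(\gamma r)r^{-1-a}\,dr\geq-c_{1}\quad\text{for all }\gamma\in\mathbb{R},\ h\in(0,r_{0}). \label{e-pot}
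\end{equation}
If $\gamma\leq0$ or $\gamma h\geq2\cos\varphi$, the integrand is nonnegative. Otherwise $\ell(\gamma r)<0$ on $(0,h)$. Using $\ell(\gamma r)\leq\log(1+\gamma)+\log(1+r)$, we then see that the integral is at least
\[
I_{0}\gamma^{a}-\int_{r_{0}}^{\infty}\ell(\gamma r)r^{-1-a}\,dr\geq I_{0}\gamma^{a}-c_{2}(1+\log(1+\gamma)).
\]
The right-hand side is bounded below on $(0,\infty)$, which proves (\ref{e-pot}).

Take $h:=(r_{0}/2)n^{-1/a}$, so that $Z:=\int_{h}^{r_{0}}r^{-1-a}\,dr\geq c_{3}n$. Jensen's inequality and (\ref{e-pot}) give
\[
\int_{h}^{r_{0}}|Q(r)|^{2}r^{-1-a}\,dr\geq Z\exp(-2c_{1}n/Z)\geq c_{4}n.
\]
By (\ref{e-res}), $\Vert Gx^{n}\Vert^{2}\geq h^{2+\nu+a}c_{4}n=c_{5}n^{-2p}$.
\end{proof}

\begin{remark}
\rm The convergence theory of \cite{CC12} covers arbitrary cutters, but overall acceleration does not extend that far. On $\mathbb{C}=\mathbb{R}^{2}$, let $U$ be multiplication by $1/(1+\mathrm{i}s)$, where $s>0$. This operator is firmly nonexpansive, hence a cutter. The operator $I-U$ is multiplication by a number $z$ with $\operatorname{Re}z=|z|^{2}$. Therefore
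\[
|1-\gamma z|^{2}=1-(2\gamma-\gamma^{2})|z|^{2}\geq|1-z|^{2}\quad\text{for all real }\gamma,
\]
and no extrapolation improves on the classical iteration.
\end{remark}

\begin{remark}
\rm We have not determined the exact exponent, which for $m\geq3$ lies between $1+\delta/m$ and $1+2/m$. Nor do we know whether the loss of a factor $m$ in Theorem \ref{t-DS} is necessary. The parameters $\lambda_{k}$ there need not be bounded away from zero, as they are in \cite{CC12}, although the step sizes $\lambda_{k}\smax(x^{k})$ are always at least one. Theorem \ref{t-lower} concerns the iteration (\ref{e-method}) and does not restrict other algorithms, such as simultaneous methods with momentum.
\end{remark}

\section{Applications\label{sec:appl}}

We first translate the residual estimates into estimates of infeasibility and of the distance to the solution set. We then consider two situations in which no common point is assumed.

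\subsection{Overall acceleration for consistent problems}

Let $C\neq\emptyset$. We have $d(x,C_{i})\leq\Vert x-S_{i}x\Vert\leq\sqrt{m}\Vert Nx\Vert$, so (\ref{e-cut}) gives
\begin{equation}
\max_{i}d(x,C_{i})^{2}\leq2m\Vert Gx\Vert\,d(x,C). \label{e-infeas}
\end{equation}
Together with Theorem \ref{t-main}, this proves the following corollary. For the classical method, the example of two lines shows that the corresponding bound cannot be of smaller order than $1/n$.

\begin{corollary}
If $C\neq\emptyset$, the step sizes of Theorem \ref{t-main} give
\[
\max_{i}d(x^{n},C_{i})^{2}\leq\frac{6000\,m^{2}}{n^{1+\delta/m}}\,d(x^{0},C)^{2}.
\]
\end{corollary}

The sets are \textit{linearly regular} with constant $\kappa$ if
\[
d(x,C)\leq\kappa\max_{i}d(x,C_{i})\quad\text{for all }x\in\Hs;
\]
see \cite{BB96}. By Hoffman's error bound \cite{Hof52}, every consistent finite system of linear equations and inequalities has this property. The classical method may need a number of iterations of order $\kappa^{2}$ to halve $d(x,C)$, as two lines at the angle $1/\kappa$ show. For fixed $m$, extrapolation lowers the power of $\kappa$.

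\begin{corollary}
Let the sets be linearly regular with constant $\kappa$, and let $T:=\lceil832m^{2}\kappa^{2}\rceil$. In both the free and the capped case, each run of $\mathbf{B}_{0}(T)$ at least halves the distance to $C$. Hence, for $0<\tau\leq1/2$, repeating this schedule reduces the distance by the factor $\tau$ within
\[
O\left((m\kappa)^{2-2\delta/m}\log(1/\tau)\right)
\]
free steps, or within $O((m\kappa)^{2-2\delta/m^{2}}\log(1/\tau))$ Fej\'er monotone DS steps. The implied constants are absolute.
\end{corollary}

\begin{proof}
By (\ref{e-infeas}), $d(x,C)\leq2m\kappa^{2}\Vert Gx\Vert$ for all $x$. Thus (\ref{e-block}) with $y=P_{C}x$ gives
\[
d(Vx,C)\leq\frac{8mK\kappa^{2}}{T}\,d(x,C)\leq\tfrac{1}{2}d(x,C).
\]
Each run costs at most $3T^{1-\varepsilon}$ steps.
\end{proof}

\subsection{Overall acceleration for inconsistent problems and proximal mappings}

Theorem \ref{t-main} does not assume that the sets intersect. If $C=\emptyset$, the fixed points of $U$ are the end points of the cycles of the method. They exist, for example, if one of the sets is bounded \cite{GPR67}. Estimate (\ref{e-rate}) then bounds the amount by which the pass through the sets starting at $x^{n}$ fails to close.

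The same holds when the projections are replaced by the proximal mappings
\[
\operatorname{prox}_{f}(x):=\operatorname*{argmin}_{u\in\Hs}\{f(u)+\tfrac{1}{2}\Vert u-x\Vert^{2}\}.
\]

\begin{corollary}
Let $f_{1},\ldots,f_{m}$ be proper, lower semicontinuous and convex functions on $\Hs$. Theorem \ref{t-main} holds, with the same step sizes, for $U=\operatorname{prox}_{f_{m}}\cdots\operatorname{prox}_{f_{1}}$.
\end{corollary}

\begin{proof}
Define $S_{i}$ and $N_{i}$ as before, with $P_{i}:=\operatorname{prox}_{f_{i}}$. Replace (\ref{e-Gamma}) by
\[
\Gamma(x,y):=\sum_{i=1}^{m}\left(f_{i}(S_{i}y)-f_{i}(S_{i}x)+\lang N_{i}x,S_{i}x-S_{i}y\rangle\right).
\]
This is finite and nonnegative because $N_{i}x\in\partial f_{i}(S_{i}x)$. The function values cancel in (\ref{e-two}) and (\ref{e-id3}), so (\ref{e-two}) and (\ref{e-three}) remain valid. In the free case, Lemmas \ref{l-smooth}, \ref{l-step}, \ref{l-join} and \ref{l-block} use no other property of $U$.
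\end{proof}

\begin{thebibliography}{BDHP03}

\bibitem[AP25]{AP25}J. M. Altschuler and P. A. Parrilo, Acceleration by stepsize hedging: Silver Stepsize Schedule for smooth convex optimization, \textit{Mathematical Programming}, \textbf{213} (2025), 1105--1118.

\bibitem[BS16]{BS16}C. Badea and D. Seifert, Ritt operators and convergence in the method of alternating projections, \textit{Journal of Approximation Theory}, \textbf{205} (2016), 133--148.

\bibitem[BCC12]{BCC12}J.-B. Baillon, P. L. Combettes and R. Cominetti, There is no variational characterization of the cycles in the method of periodic projections, \textit{Journal of Functional Analysis}, \textbf{262} (2012), 400--408.

\bibitem[BB96]{BB96}H. H. Bauschke and J. M. Borwein, On projection algorithms for solving convex feasibility problems, \textit{SIAM Review}, \textbf{38} (1996), 367--426.

\bibitem[BDHP03]{BDHP03}H. H. Bauschke, F. Deutsch, H. Hundal and S.-H. Park, Accelerating the convergence of the method of alternating projections, \textit{Transactions of the American Mathematical Society}, \textbf{355} (2003), 3433--3461.

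\bibitem[BA25]{BA25}J. Bok and J. M. Altschuler, Accelerating proximal gradient descent via silver stepsizes, \textit{Proceedings of the Conference on Learning Theory}, 2025.

\bibitem[Bre73]{Bre73}H. Br\'ezis, \textit{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem[CC12]{CC12}A. Cegielski and Y. Censor, Extrapolation and local acceleration of an iterative process for common fixed point problems, \textit{Journal of Mathematical Analysis and Applications}, \textbf{394} (2012), 809--818.

\bibitem[DSa87]{DSa87}L. T. Dos Santos, A parallel subgradient projections method for the convex feasibility problem, \textit{Journal of Computational and Applied Mathematics}, \textbf{18} (1987), 307--320.

\bibitem[GK89]{GK89}W. B. Gearhart and M. Koshy, Acceleration schemes for the method of alternating projections, \textit{Journal of Computational and Applied Mathematics}, \textbf{26} (1989), 235--249.

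\bibitem[GSW24]{GSW24}B. Grimmer, K. Shu and A. L. Wang, Composing optimized stepsize schedules for gradient descent, arXiv:2410.16249, 2024.

\bibitem[GPR67]{GPR67}L. G. Gubin, B. T. Polyak and E. V. Raik, The method of projections for finding the common point of convex sets, \textit{USSR Computational Mathematics and Mathematical Physics}, \textbf{7} (1967), 1--24.

\bibitem[HCE26]{HCE26}L. M. Hern\'andez-Ramos, M. Calles-Cabriles and G. Emaldi-Porco, Acceleration of the method of alternating projections on subspaces by GMRES, arXiv:2610.36938, 2026.

\bibitem[Hof52]{Hof52}A. J. Hoffman, On approximate solutions of systems of linear inequalities, \textit{Journal of Research of the National Bureau of Standards}, \textbf{49} (1952), 263--265.

\bibitem[Kob75]{Kob75}Y. Kobayashi, Difference approximation of Cauchy problems for quasi-dissipative operators and generation of nonlinear semigroups, \textit{Journal of the Mathematical Society of Japan}, \textbf{27} (1975), 640--665.

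\bibitem[Opi67]{Opi67}Z. Opial, Weak convergence of the sequence of successive approximations for nonexpansive mappings, \textit{Bulletin of the American Mathematical Society}, \textbf{73} (1967), 591--597.

\bibitem[PR22]{PR22}J. Park and E. K. Ryu, Exact optimal accelerated complexity for fixed-point iterations, \textit{Proceedings of the International Conference on Machine Learning}, 2022.

\bibitem[YL26]{YL26}Y. Ye and K. Liu, Silver rate is (almost) optimal for gradient descent, arXiv:2609.09152, 2026.

\bibitem[You53]{You53}D. Young, On Richardson's method for solving linear systems with positive definite matrices, \textit{Journal of Mathematics and Physics}, \textbf{32} (1953), 243--255.

\bibitem[ZJ24]{ZJ24}Z. Zhang and R. Jiang, Accelerated gradient descent by concatenation of stepsize schedules, arXiv:2410.12395, 2024.

\bibitem[ZC26]{ZC26}D. Zheng and S. Chen, Polynomial acceleration of alternating projections: Chebyshev acceleration, convergence rates, and retractions, arXiv:2610.06150, 2026.

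\end{thebibliography}
\end{document}
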